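\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\sp}{\mathrm{sp}}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\OS}{\mathrm{OSASM}}
\newcommand{\XO}{X^{\mathrm{O}}}
\newcommand{\bth}{\boldsymbol{\theta}}

\title[Odd-order off-diagonally symmetric alternating sign matrices]
{A short proof of the product formula for odd-order
off-diagonally symmetric alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An off-diagonally symmetric alternating sign matrix (OSASM) is a symmetric
alternating sign matrix with as few nonzero diagonal entries as its order
permits. Behrend, Fischer and Koutschan conjectured a product formula for the
number of odd-order OSASMs, a related identity for a symplectic character, and
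a symmetry property of even-order OSASMs. Kumari proved all three. We give
short proofs, based on expanding the known Pfaffian for the partition function
along one row. A two-term partial fraction identity then passes from odd order
to even order, and an elementary integral gives the product formula. No
determinant manipulations, characters or earlier enumeration formulas are
needed for the count, and Kuperberg's formula for even order is obtained along
the way.
\end{abstract}

\subjclass[2020]{05A15, 05E05, 15B35}
\keywords{Alternating sign matrices, product formula, Pfaffian}
\maketitle

\section{Introduction}
\label{sec:intro}

A square matrix is called an alternating sign matrix (ASM) if
\begin{itemize}
\item its entries lie in $\{-1,0,1\}$,
\item in every row and column, consecutive nonzero entries have opposite signs,
\item every row and column sums to $1$.
\end{itemize}
The formula $\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ for the number of $n\times n$
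ASMs was predicted by Mills, Robbins and Rumsey~\cite{MRR} and established by
Zeilberger~\cite{Zei}. Kuperberg~\cite{Kup96} found a second proof using the
six-vertex model, which has since become the main tool for counting ASMs with
a prescribed symmetry. An account of that programme is given
in~\cite[Section 2]{BFK}.

An ASM equal to its transpose is called diagonally symmetric (a DSASM). The
trace of a DSASM has the same parity as its order, so the diagonal can vanish
only if the order is even. An off-diagonally symmetric ASM (OSASM) is a DSASM
of even order with zero diagonal, or a DSASM of odd order with exactly one
nonzero diagonal entry. Let $\OS(n)$ be the set of OSASMs of order $n$, with
the convention $|\OS(0)|=1$. The even case is due to Kuperberg~\cite{Kup02},
who showed that
\begin{equation}
\label{even}
|\OS(2n)|=\prod_{i=1}^{n}\frac{(6i-2)!}{(2n+2i)!}.
\end{equation}
The odd case was introduced by Behrend, Fischer and Koutschan. They
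conjectured~\cite[Conjecture 15]{BFK}, and Kumari~\cite{Kum} proved, that
\begin{equation}
\label{odd}
|\OS(2n+1)|=\frac{2^{n-1}(3n+2)!}{(2n+1)!}
\prod_{i=1}^{n}\frac{(6i-2)!}{(2n+2i+1)!}.
\end{equation}
(Numbered statements of \cite{BFK} and \cite{Kum} refer to the first arXiv
versions.)

Kumari starts from the Pfaffian formula of~\cite{BFK} for the partition
function. She compares the Pfaffians for orders $2n+1$ and $2n+2$ by squaring
the latter, splitting the result into four block determinants, and showing by
row and column operations that three of them vanish. To reach \eqref{odd} she
then uses an evaluation from~\cite{BFK} that rests on the refined enumeration
of Razumov and Stroganov~\cite{RS}. Combinatorial proofs are announced
in~\cite{Kum}, but we have not seen them.

We keep her starting point, and her idea of comparing the two orders with the
additional spectral parameter equal to $\sqrt{-1}$. Our observation is that the
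comparison is linear: one row of the even-order Pfaffian is, up to a constant,
the sum of a row of the odd-order Pfaffian and its mirror image. This takes a
few lines and holds for arbitrary values of the other parameters
(Theorem~\ref{twoterm}). What remains is a trigonometric polynomial in one
variable. We determine it by the method of Stroganov~\cite{Str}, which was
applied to even-order OSASMs in~\cite{RS}, and we evaluate it by integration by
parts. The Pfaffian formula is the only result quoted in our proof of
\eqref{odd}.

Sections~\ref{sec:gf} and~\ref{sec:pf} set up the generating function and the
partition function. In Section~\ref{sec:product}, we first prove
Theorem~\ref{twoterm} and deduce the character
identity~\cite[Conjecture 17]{BFK}, and then prove \eqref{even} and \eqref{odd}
together. In Section~\ref{sec:symm}, the same row expansion gives the symmetry
property~\cite[Conjecture 16]{BFK}. Thus all three conjectures settled
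in~\cite{Kum} are recovered.

\section{The generating function of OSASMs}
\label{sec:gf}

In this section, we fix notation for two statistics from~\cite{BFK}. For
$A\in\OS(n)$, let $R(A)$ count the nonzero entries $A_{i,j}$ with $i<j$. The
first row of $A$ has a single nonzero entry, and we let $T(A)$ be its column.
Put
\[
\XO_n(r,t)=\sum_{A\in\OS(n)}r^{R(A)}t^{T(A)}.
\]
For example, $\XO_2(r,t)=rt^2$ and $\XO_4(r,t)=r^2(t^2+t^3+t^4)$. If
$A\in\OS(2n+2)$ and $T(A)=2n+2$, then the outer rows and columns of $A$ are
zero apart from $A_{1,2n+2}=A_{2n+2,1}=1$. Deleting them is a bijection onto
$\OS(2n)$, so
\begin{equation}
\label{corner}
|\{A\in\OS(2n+2):T(A)=2n+2\}|=|\OS(2n)|.
\end{equation}

\section{The partition function of OSASMs}
\label{sec:pf}

In this section, we state the Pfaffian formula and expand it along its first
row. Write $\iota=\sqrt{-1}$, fix $0<\eta<\pi/4$, and set
\[
a(\theta)=\frac{\sin(2\eta+\theta)}{\sin4\eta},\qquad
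d(\theta)=\frac{\sin(\eta+\theta)}{\sin\eta},\qquad
K(\phi,\theta)=\frac{\sin(\phi-\theta)}
{\sin4\eta\;a(\phi+\theta)\,a(-\phi-\theta)}.
\]
Note that $K(\theta,\phi)=K(-\phi,-\theta)=-K(\phi,\theta)$. Given parameters
$\theta_1,\dots,\theta_n$, assign to each entry $A_{i,j}$, $i\le j$, of a
matrix $A\in\OS(n)$ the weight
\[
w_{i,j}(A)=
\begin{cases}
1 & A_{i,j}\neq0,\\
d(\theta_i) & A_{i,j}=0,\ i=j,\\
a(\theta_i+\theta_j) & A_{i,j}=0,\ i<j,\
   \sum_{k\le j}A_{i,k}=\sum_{k\le i}A_{k,j},\\
a(-\theta_i-\theta_j) & A_{i,j}=0,\ i<j,\
   \sum_{k\le j}A_{i,k}\neq\sum_{k\le i}A_{k,j}.
\end{cases}
\]
The OSASM partition function and its normalized version are
\[
Z_n(\theta_1,\dots,\theta_n)=\sum_{A\in\OS(n)}\ \prod_{i\le j}w_{i,j}(A),
\qquad
Y_n=\frac{Z_n}{d(\theta_1)\cdots d(\theta_n)}.
\]
These are the six-vertex weights of~\cite{BFK}, written with
$q=e^{\iota\eta}$ and $u_j=e^{\iota\theta_j}$. The two partial sums record the
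directions of the horizontal and vertical arrows at $(i,j)$. Identities below
are identities of rational functions in the $u_j$.

For even order every diagonal entry is zero, so $Y_{2n}$ is a trigonometric
polynomial. Put $r=2\cos2\eta$, so that $a(0)=1/r$. Weighing the first row
separately from the others gives
\begin{equation}
\label{firstrow}
Y_{2n}(\phi,0,\dots,0)=r^{-1-\binom{2n-1}{2}}\sum_{A\in\OS(2n)}
r^{R(A)}\,a(\phi)^{T(A)-2}\,a(-\phi)^{2n-T(A)}.
\end{equation}

\begin{thm}[{\cite[Theorem 11]{BFK}}]
\label{pfaffian}
Let $M$ be the skew-symmetric matrix indexed by $1,\dots,n$ if $n$ is even, and
by $0,1,\dots,n$ if $n$ is odd, with $M_{0,j}=1$ and
$M_{i,j}=d(\theta_i)d(\theta_j)K(\theta_i,\theta_j)$ for $i,j\ge1$. Then
\[
Z_n(\theta_1,\dots,\theta_n)=
\frac{\Pf(M)}{\prod_{1\le i<j\le n}K(\theta_i,\theta_j)}.
\]
\end{thm}

In~\cite{BFK} the sum runs over all DSASMs, and a nonzero diagonal entry may be
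given the weight $s$. The Pfaffian then has the entries $s$ in row $0$ and
$\bigl(d(\theta_i)d(\theta_j)+s^2a(-\theta_i-\theta_j)\bigr)
K(\theta_i,\theta_j)$ elsewhere. The statement above is the coefficient of
$s^0$ for even $n$, and of $s^1$ for odd $n$. The even case goes back
to~\cite{Kup02}. Exchanging two parameters changes the sign of both the
numerator and the denominator, so $Z_n$ and $Y_n$ are symmetric.

\begin{lem}
\label{expand}
Let $m=2n+1$ and $\bth=(\theta_1,\dots,\theta_m)$. There are functions
$c_1,\dots,c_m$ of $\bth$, with $c_j(-\bth)=c_j(\bth)$, such that
\begin{align}
\label{exp-odd}
Y_m(\bth)&=\sum_{j=1}^m\frac{c_j(\bth)}{d(\theta_j)},\\
\label{exp-even}
Y_{m+1}(\phi,\bth)\prod_{j=1}^mK(\phi,\theta_j)
&=\sum_{j=1}^mc_j(\bth)\,K(\phi,\theta_j).
\end{align}
\end{lem}

\begin{proof}
In Theorem~\ref{pfaffian}, divide each row and column of $M$ that carries a
parameter by the value of $d$ at that parameter. This turns $Z$ into $Y$. The
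first row becomes $(1/d(\theta_j))_j$ for $Y_m(\bth)$ and $(K(\phi,\theta_j))_j$
for $Y_{m+1}(\phi,\bth)$. In both cases the rest of the matrix is
$(K(\theta_i,\theta_k))_{1\le i,k\le m}$. Expansion along the first row gives
both formulas, with
\[
c_j(\bth)=(-1)^{j-1}\,
\frac{\Pf\bigl(K(\theta_i,\theta_k)\bigr)_{i,k\neq j}}
{\prod_{1\le i<k\le m}K(\theta_i,\theta_k)}.
\]
Negating $\bth$ negates every $K(\theta_i,\theta_k)$, and hence multiplies
$c_j$ by $(-1)^{n-n(2n+1)}=1$.
\end{proof}

\section{The product formula for odd-order OSASMs}
\label{sec:product}

In this section, we prove \eqref{odd}. Throughout, $m=2n+1$ and $\eta=\pi/6$,
so that $q^2+q^{-2}=r=1$. Then $a(0)=d(0)=1$, and so $Y_N(0,\dots,0)=|\OS(N)|$
for every $N$. Moreover,
\[
d(\theta)=\cos\theta+\sqrt3\sin\theta,\qquad
d(\theta)d(-\theta)=2\cos2\theta-1,\qquad
a(\theta)a(-\theta)=\frac{1+2\cos2\theta}{3}=\frac{\sin3\theta}{3\sin\theta},
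\]
and therefore
\begin{equation}
\label{K}
K(\phi,\theta)=\frac{2\sqrt3\,\sin(\phi-\theta)}{1+2\cos(2\phi+2\theta)}
=\frac{\sqrt3\,(\cos2\theta-\cos2\phi)}{\sin(3\phi+3\theta)}.
\end{equation}

\begin{thm}
\label{twoterm}
For arbitrary $\bth=(\theta_1,\dots,\theta_m)$,
\[
Y_m(\bth)+Y_m(-\bth)=3^n\,Y_{m+1}(\pi/2,\bth)
\prod_{j=1}^m\frac{2\cos\theta_j}{2\cos2\theta_j-1}.
\]
\end{thm}

\begin{proof}
By \eqref{K},
\[
\frac1{d(\theta)}+\frac1{d(-\theta)}=\frac{2\cos\theta}{2\cos2\theta-1}
=-\frac{K(\pi/2,\theta)}{\sqrt3}.
\]
Take $\theta=\theta_j$, multiply by $c_j(\bth)=c_j(-\bth)$ and sum over $j$. By
Lemma~\ref{expand}, the left side becomes $Y_m(\bth)+Y_m(-\bth)$, and the right
side becomes $-3^{-1/2}\,Y_{m+1}(\pi/2,\bth)\prod_jK(\pi/2,\theta_j)$. This is
the claim, since $-3^{-1/2}(-\sqrt3)^m=3^n$.
\end{proof}

The character identity follows at once, although we do not need it for
\eqref{odd}. The symplectic character of a partition
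$\lambda=(\lambda_1,\dots,\lambda_N)$ is
\[
\sp_\lambda(x_1,\dots,x_N)=
\frac{\det\bigl(x_i^{\lambda_j+N+1-j}-x_i^{-(\lambda_j+N+1-j)}\bigr)_{i,j=1}^N}
{\det\bigl(x_i^{N+1-j}-x_i^{-(N+1-j)}\bigr)_{i,j=1}^N}.
\]
As in~\cite{Kum}, we use the even-order formula of
Okada~\cite[Theorem 2.5(2)]{Oka} and Razumov and Stroganov~\cite{RS}: with
$u_j=e^{\iota\theta_j}$,
\begin{equation}
\label{okada}
Y_{2n+2}(\theta_1,\dots,\theta_{2n+2})=
3^{-n(n+1)}\,\sp_{(n,n,\dots,1,1,0,0)}(u_1^2,\dots,u_{2n+2}^2).
\end{equation}

\begin{cor}[{\cite[Conjecture 17]{BFK}, \cite[Theorem 4.1]{Kum}}]
\label{character}
We have
\begin{multline*}
Z_{2n+1}(\theta_1,\dots,\theta_n,-\theta_1,\dots,-\theta_n,0)\\
=3^{-n^2}\prod_{i=1}^n\frac{(u_i+u_i^{-1})^2}{u_i^2+u_i^{-2}-1}\;
\sp_{(n,n,\dots,0,0)}(u_1^2,\dots,u_n^2,u_1^{-2},\dots,u_n^{-2},1,-1).
\end{multline*}
\end{cor}

\begin{proof}
Here $-\bth$ is a permutation of $\bth$, so the left side of
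Theorem~\ref{twoterm} is $2Y_m(\bth)$. The factor $2$ cancels against the factor
with $\theta_m=0$ on the right. Now insert \eqref{okada} and multiply by
$\prod_{j=1}^m d(\theta_j)=\prod_{i=1}^n(u_i^2+u_i^{-2}-1)$.
\end{proof}

The other solutions of $q^2+q^{-2}=1$ are Galois conjugates of
$e^{\iota\pi/6}$, so the corollary holds for them as well.

We turn to the enumeration. Let
\[
y(\phi)=Y_{2n+2}(\phi,0,\dots,0).
\]
Three consecutive OSASM numbers are values of this one function:
\begin{equation}
\label{three}
|\OS(2n+2)|=y(0),\qquad |\OS(2n+1)|=12^n\,y(\pi/2),\qquad |\OS(2n)|=y(\pi/3).
\end{equation}
The first equality was noted above, and the second is Theorem~\ref{twoterm} at
$\bth=0$. The third follows from \eqref{firstrow} and \eqref{corner}, because
$a(\pi/3)=1$ and $a(-\pi/3)=0$.

The next lemma determines $y$ up to a factor. The argument by missing harmonics
is that of~\cite{Str,RS}. The integral is of the classical Mehler--Dirichlet
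type; we recall representations of this kind from work on the XXZ
chain~\cite{FSZ}, and claim no novelty for it.

\begin{lem}
\label{integral}
There is a constant $C$, depending only on $n$, such that
\[
\sin^{2m+1}\!\phi\,\cos\phi\;y(\phi)=C\,I(\phi),\qquad\text{where}\quad
I(\phi)=\int_0^\phi(\cos3x-\cos3\phi)^m\cos x\,dx.
\]
\end{lem}

\begin{proof}
Let $V$ be spanned by the functions $e^{\iota k\phi}$ with $k$ even, $3\nmid k$
and $|k|\le 6n+4=3m+1$. Its dimension is $2m+2$. The function
$\sum_k\gamma_ke^{\iota k\phi}$ is $O(\phi^{2m+1})$ at $0$ exactly when
$\sum_k\gamma_kk^p=0$ for $p=0,\dots,2m$. These conditions are independent by
Vandermonde, so they define a line in $V$. We show that both sides lie on it.

Multiply \eqref{exp-even} by $\sin2\phi\prod_j\sin(3\phi+3\theta_j)$ and use
\eqref{K}. This gives
\[
3^n\sin2\phi\;Y_{m+1}(\phi,\bth)\prod_{j=1}^m(\cos2\theta_j-\cos2\phi)
=\sum_{j=1}^mc_j\sin2\phi\,(\cos2\theta_j-\cos2\phi)
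\prod_{k\neq j}\sin(3\phi+3\theta_k).
\]
As a function of $\phi$, the factor $\sin2\phi\,(\cos2\theta_j-\cos2\phi)$ has
only the frequencies $\pm2$ and $\pm4$. The frequencies of the last product are
multiples of $6$ of absolute value at most $6n$. Hence the left side lies in $V$
for generic $\bth$. Being a trigonometric polynomial in all its variables, it
lies in $V$ for every $\bth$. At $\bth=0$ it is a nonzero multiple of
$\sin^{2m+1}\!\phi\,\cos\phi\;y(\phi)$, which is $O(\phi^{2m+1})$.

Next, $2I(\phi)=\int_{-\phi}^{\phi}(\cos3x-\cos3\phi)^me^{\iota x}\,dx$. The
integrand is a linear combination of terms
$e^{\iota(3j+1)x}e^{3\iota k\phi}$ with $j+k$ odd and $|j|+|k|\le m$.
Integration produces the frequencies $3(k\pm j)\pm1$, so $I\in V$. Finally,
substituting $x=\phi z$ shows that, as $\phi\to0$,
\begin{equation}
\label{zero}
\frac{I(\phi)}{\phi^{2m+1}}\longrightarrow
\Bigl(\frac92\Bigr)^m\int_0^1(1-z^2)^m\,dz=\frac{18^m\,m!^2}{(2m+1)!}.
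\end{equation}
Thus $I$ is a nonzero element of the line.
\end{proof}

\begin{thm}
\label{main}
The formulas \eqref{even} and \eqref{odd} hold for all $n\ge0$.
\end{thm}

\begin{proof}
We use the following Wallis-type integral. If $\mu>1/2$ and $\cos\mu L=0$, then
\begin{equation}
\label{wallis}
J_k:=\int_0^L\cos^{2k}(\mu x)\cos x\,dx
=\frac{\mu^{2k}\,(2k)!\,\sin L}{\prod_{j=1}^k(4\mu^2j^2-1)}.
\end{equation}
Indeed, $J_0=\sin L$. For $k\ge1$, the function $h(x)=\cos^{2k}\mu x$ satisfies
$h'(0)=h(L)=h'(L)=0$, so two integrations by parts give
$\int_0^L(h''+h)\cos x\,dx=0$. This says that
$(4\mu^2k^2-1)J_k=2k(2k-1)\mu^2J_{k-1}$.

Now we evaluate Lemma~\ref{integral} at the three points in \eqref{three}. At
$\phi=0$, we use \eqref{zero}. At $\phi=\pi/3$, we write
$1+\cos3x=2\cos^2(3x/2)$ and apply \eqref{wallis} with
$(\mu,L,k)=(3/2,\pi/3,m)$. At $\phi=\pi/2$, we differentiate both sides, which
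gives
\[
y(\pi/2)=3mC\int_0^{\pi/2}\cos^{2n}(3x)\cos x\,dx,
\]
and apply \eqref{wallis} with $(\mu,L,k)=(3,\pi/2,n)$. The results are
\begin{gather*}
|\OS(2n+2)|=C\,\frac{18^m\,m!^2}{(2m+1)!},\qquad
|\OS(2n)|=2C\,\frac{6^m\,(2m)!}{\prod_{j=1}^m(9j^2-1)},\\
|\OS(2n+1)|=3C\,\frac{108^n\,m!}{\prod_{j=1}^n(36j^2-1)}.
\end{gather*}
The antidiagonal permutation matrix is an OSASM, so $C\neq0$ and we may take
quotients. The product $\prod_{j=1}^m(9j^2-1)$ equals $(3m+1)!/(3^mm!)$. Its
factors with even $j$ form $\prod_{j=1}^n(36j^2-1)$, and those with odd $j$ form
$4^{n+1}(3n+2)!/(3^nn!)$. Therefore
\begin{equation}
\label{ratios}
\frac{|\OS(2n+2)|}{|\OS(2n)|}=\frac{(2n+2)!\,(6n+4)!}{(4n+2)!\,(4n+4)!},\qquad
\frac{|\OS(2n+1)|}{|\OS(2n)|}=\frac{4^n\,(2n+1)!\,(3n+2)!}{n!\,(4n+2)!}.
\end{equation}
The first quotient gives \eqref{even} by induction on $n$. The second is the
quotient of the right sides of \eqref{odd} and \eqref{even}, because
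\[
\prod_{i=1}^n(2n+2i+1)=\frac{n!\,(4n+2)!}{2^{n+1}\,(2n+1)!^2}.
\]
This proves \eqref{odd}.
\end{proof}

For example, \eqref{ratios} gives $1,1,4,3,32,26,640$ for the orders
$1,\dots,7$. Since $a(\pm\pi/2)=\pm1/\sqrt3$, equations \eqref{firstrow} and
\eqref{three} also give $|\OS(2n+1)|=4^n\XO_{2n+2}(1,-1)$, which
is~\cite[Theorem 4.3]{Kum}.

\section{The symmetry property for even-order OSASMs}
\label{sec:symm}

In this section, $\eta$ is again arbitrary in $(0,\pi/4)$.

\begin{thm}[{\cite[Conjecture 16]{BFK}, \cite[Theorem 5.1]{Kum}}]
For $n\ge1$, we have
\[
\XO_{2n}(r,t)=t^{2n+2}\,\XO_{2n}(r,1/t).
\]
\end{thm}

\begin{proof}
Negate all the parameters in \eqref{exp-even}. The sum on the right changes
sign, and so does the product on the left, since it has an odd number of
factors. Hence $Y_{2n}$ is unchanged when all its arguments are negated. In
particular, \eqref{firstrow} is an even function of $\phi$. With
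$r=2\cos2\eta$ and $t=a(\phi)/a(-\phi)$, this reads
\[
a(-\phi)^{2n-2}\,t^{-2}\,\XO_{2n}(r,t)=a(\phi)^{2n-2}\,t^{2}\,\XO_{2n}(r,1/t),
\]
which is the claimed identity at $(r,t)$. There are infinitely many such $r$,
and infinitely many such $t$ for each of them, so the identity holds for
indeterminates $r$ and $t$.
\end{proof}

\begin{thebibliography}{MRR83}

\bibitem[BFK23]{BFK}
R.~E. Behrend, I.~Fischer and C.~Koutschan,
\emph{Diagonally symmetric alternating sign matrices},
Adv. Math.; arXiv:2309.08446 (2023).

\bibitem[FSZ00]{FSZ}
V.~Fridkin, Yu.~Stroganov and D.~Zagier,
\emph{Ground state of the quantum symmetric finite-size XXZ spin chain with
anisotropy parameter $\Delta=\frac12$},
J. Phys. A \textbf{33} (2000), L121--L125.

\bibitem[Kum25]{Kum}
N.~Kumari,
\emph{Off-diagonally symmetric alternating sign matrices},
arXiv:2503.18685 (2025).

\bibitem[Kup96]{Kup96}
G.~Kuperberg,
\emph{Another proof of the alternating-sign matrix conjecture},
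Internat. Math. Res. Notices (1996), no.~3, 139--150.

\bibitem[Kup02]{Kup02}
G.~Kuperberg,
\emph{Symmetry classes of alternating-sign matrices under one roof},
Ann. of Math. (2) \textbf{156} (2002), 835--866.

\bibitem[MRR83]{MRR}
W.~H. Mills, D.~P. Robbins and H.~Rumsey, Jr.,
\emph{Alternating sign matrices and descending plane partitions},
J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

\bibitem[Oka06]{Oka}
S.~Okada,
\emph{Enumeration of symmetry classes of alternating sign matrices and
characters of classical groups},
J. Algebraic Combin. \textbf{23} (2006), 43--69.

\bibitem[RS04]{RS}
A.~V. Razumov and Yu.~G. Stroganov,
\emph{Refined enumerations of some symmetry classes of alternating-sign
matrices},
Theoret. and Math. Phys. \textbf{141} (2004), 1609--1630.

\bibitem[Str02]{Str}
Yu.~G. Stroganov,
\emph{A new way to deal with Izergin--Korepin determinant at root of unity},
arXiv:math-ph/0204042 (2002).

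\bibitem[Zei96]{Zei}
D.~Zeilberger,
\emph{Proof of the alternating sign matrix conjecture},
Electron. J. Combin. \textbf{3} (1996), no.~2, R13.

\end{thebibliography}
\end{document}
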